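\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[labelsep=none]{caption}
\usepackage{hyperref}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newtheorem*{theorem*}{\indent Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Powers of 5 in Rational Curve Counts on the Quintic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Let $n_d$ be the virtual number of rational curves of degree $d$ on a quintic threefold. Clemens conjectured that $125$ divides $n_d$, and Lian and Yau confirmed this when $d$ is not a multiple of $5$. We prove it for all $d$. We also determine $n_d$ modulo $625$, and so find out when the exponent of $5$ is exactly $3$. More generally, for each prime $p \ge 5$, the genus-zero curve counts of the Calabi--Yau hypersurface of degree $p$ are divisible by $p^3$. The proof adapts a digit reduction which Beluhov used for lattice walks. The same reduction shows that the disc counts of the real quintic are integers, as conjectured by Pandharipande, Solomon, and Walcher, and in fact multiples of $30$. \end{abstract}

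\section{Introduction} \label{intro}

Consider a smooth quintic hypersurface in $\mathbb{CP}^4$, and let $N_d$ be its genus-zero Gromov--Witten invariant of degree $d$. This is a rational number, to which curves of lower degree contribute through their multiple covers. The \emph{instanton numbers} $n_d$, or virtual numbers of rational curves, are what remains when these contributions are removed. They are defined by \[N_d = \sum_{k \mid d} \frac{n_{d/k}}{k^3}. \tag{\textbf{N}}\]

The sequence begins with $n_1 = 2875$, $n_2 = 609250$, and $n_3 = 317206375$. All of its terms are integers, by a theorem of Ionel and Parker \cite{IP}. They can be computed from the mirror formula of Candelas, de la Ossa, Green, and Parkes \cite{COGP}, which was proved by Givental \cite{G} and by Lian, Liu, and Yau \cite{LLY}. We state that formula in Section \ref{init}. For now, we need only the change of variable which occurs in it, \[q = z \exp\left( \sum_{n \ge 1} \frac{(5n)!}{n!^5} \bigg( \sum_{j = n + 1}^{5n} \frac{5}{j} \bigg) z^n \Bigg/ \sum_{n \ge 0} \frac{(5n)!}{n!^5} z^n \right). \tag{\textbf{Q}}\] Its inverse has integer coefficients, and we denote it by $z = \sum_m z_mq^m = q - 770q^2 + \cdots$.

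Write $\nu_p(x)$ for the exponent of a prime $p$ in $x$. Table \ref{data} suggests that $\nu_5(n_d) \ge 3$ for all $d$. This is a conjecture of Clemens; see \cite{LY}. (It should not be confused with his conjecture that a general quintic contains finitely many rational curves of each degree. We work with the virtual numbers throughout.)

\begin{table}[ht] \centering \footnotesize
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c|}
\hline
$d$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$\nu_5(n_d)$ & 3 & 3 & 3 & 4 & 3 & 3 & 3 & 5 & 5 & 3\\
\hline
$n_d/125 \bmod 5$ & 3 & 4 & 1 & 0 & 1 & 1 & 4 & 0 & 0 & 3\\
\hline
\end{tabular}
\caption{} \label{data} \end{table}

Lian and Yau \cite{LY} proved the conjecture when $5 \nmid d$, assuming the mirror formula and integrality. They worked with the Yukawa coupling $5 + \sum_d n_dd^3q^d/(1 - q^d)$. Because of the factor $d^3$, a congruence for this series modulo $125$ says nothing about $n_d$ when $5 \mid d$, and no fixed power of $5$ would serve for all $d$.

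There is a $p$-adic method which does get past the factor $d^3$. Kontsevich, Schwarz, and Vologodsky \cite{KSV} expressed instanton numbers in terms of a Frobenius map; see also Stienstra \cite{St}. Beukers and Vlasenko \cite{BV} gave an elementary version, and proved that $n_d$ is $p$-integral for all $p \ge 7$. However, these results concern primes of good reduction, and $5$ is not one of them. As far as we know, the case $5 \mid d$ has remained open. We settle it, and we obtain somewhat more. Below, $\mu$ is the M\"obius function.

\begin{theorem*} The instanton numbers $n_d$ of the quintic threefold have properties (a)--(c), and those of its higher-dimensional analogues have property (d).

(a) For all $d$, it holds that $\nu_5(n_d) \ge 3$.

(b) If $5 \nmid d$, then \[\frac{n_d}{125} \equiv 3 \sum_{k \mid d} \mu(k)\,k\,z_{d/k} \pmod 5.\] So equality holds in (a) exactly when $5$ does not divide this sum. Only the terms with $d/k \equiv 1 \pmod 5$ contribute to it.

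(c) If $5 \nmid d$ and $i \ge 1$, then $n_{5^id} \equiv 2n_d \pmod{625}$. So equality holds in (a) for $5^id$ exactly when it holds for $d$.

(d) Let $p \ge 5$ be a prime. For a smooth hypersurface of degree $p$ in $\mathbb{CP}^{p - 1}$, all genus-zero instanton numbers whose insertions are powers of the hyperplane class are divisible by $p^3$. \end{theorem*}

The numbers in part (d) are defined in Section \ref{init}. The exponent $3$ cannot be improved for any $p$. For the quintic, it cannot be improved even if $d$ is required to be large and divisible by a high power of $5$. Indeed, parts (b) and (c) give $\nu_5(n_d) = 3$ whenever $d$ is a power of $5$, or a power of $5$ times a prime not congruent to $1$ modulo $5$.

Our method comes from Beluhov's study \cite{B} of the powers of $2$ in lattice walk counts. There, a sum of ratios of factorials is split into sub-sums according to the digits of the indices. Removing the last digit turns each sub-sum into a shorter sum of the same kind, with a polynomial weight attached to its terms. Both the divisibility and its equality cases can then be read off from the weights modulo a small power of $p$.

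We apply this reduction to the series in the mirror formula. Our weights are power series, and they act as differential operators. In \cite{B}, the factors of $p$ come from a symmetry between the indices. Here, when $p$ is the degree of the hypersurface, the weight of the digit $a$ is itself divisible by $p^a$. So the prime at which the geometry is worst is the one at which the weights are simplest.

The outcome is an explicit Frobenius structure in the sense of Dwork \cite{D}. The idea of deducing congruences for instanton numbers from such a structure belongs to \cite{St, KSV, BV}. The role of the $p$-adic gamma function in it is also known at good primes; see \cite{K}.

The reduction works at every odd prime, and this has an application of its own. The real quintic has disc counts $30$, $1530$, $1088250$, $\ldots$, predicted by Walcher \cite{W}. Pandharipande, Solomon, and Walcher \cite{PSW} proved the mirror formula for them and conjectured that they are integers. The $p$-adic methods of \cite{SV, SVW} treat disc counts away from a finite set of primes. We deal with all primes, and show that every one of these counts is a multiple of $30$.

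Section \ref{init} collects the definitions and the results we quote. Section \ref{dig-i} sets up the reduction, and Section \ref{app} applies it to discs. Section \ref{dig-ii} specialises to the case when $p$ equals the degree. The Theorem is proved in Section \ref{proof}, and Section \ref{further} lists some questions which remain.

\section{Initial Observations} \label{init}

Let $\ell \ge 5$ be a prime, and let $r = \ell - 1$. Consider a smooth hypersurface of degree $\ell$ in $\mathbb{CP}^{\ell - 1}$, with hyperplane class $H$. Given a tuple $\bfa = (a_1, \ldots, a_s)$ of positive integers, let $N_d(\bfa)$ be the genus-zero Gromov--Witten invariant of degree $d \ge 1$ with insertions $H^{a_1}$, $\ldots$, $H^{a_s}$. It vanishes unless $\sum_i (a_i - 1) = \ell - 5$, and it satisfies the divisor equation $N_d(1, \bfa) = dN_d(\bfa)$. As in \cite{KP}, the instanton numbers are defined by \[N_d(\bfa) = \sum_{k \mid d} k^{s - 3}n_{d/k}(\bfa).\] When $\ell = 5$ and $s = 0$, this is (\textbf{N}). These numbers, too, are integers by \cite{IP}. Our proofs do not use this fact; they show directly that $n_d(\bfa) \in \ell^3\bbZ_\ell$.

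The multiple covers are removed by means of the following standard observation.

\begin{lemma} \label{cover} Let $p$ be a prime, and let $f(q) = \sum_{d, k \ge 1} x_dq^{kd}/k^t$ with rational $x_d$. Then \[f(q) - \frac{f(q^p)}{p^t} = \sum_d \sum_{p \nmid k} \frac{x_dq^{kd}}{k^t}.\] If all coefficients of this series lie in $p^e\bbZ_p$, then so do all $x_d$. For odd $p$, the same is true when $d$ and $k$ are restricted to odd values. \end{lemma}

\begin{myproof} The terms with $p \mid k$ add up to $f(q^p)/p^t$. In what remains, the coefficient of $q^m$ is $x_m$ plus a $\bbZ_p$-linear combination of the $x_d$ with $d < m$. Now use induction on $m$. \end{myproof}

We turn to the mirror formula. Fix an odd prime $p$, and let $\calO = \bbZ_p[[z]]$. Let $\eps$ be a variable with $\eps^r = 0$. We write $\calM$ for the set of formal sums $\sum_{n \ge 0} x_n(\eps)z^{n + \eps}$ with $x_n(\eps) \in \bbQ_p[\eps]$. The operator $\theta = z\,d/dz$ acts on $\calM$ by $\theta z^{n + \eps} = (n + \eps)z^{n + \eps}$. Set \[A_n(x) = \frac{\prod_{j = 1}^{\ell n} (\ell x + j)}{\prod_{j = 1}^n (x + j)^\ell}, \qquad I = \sum_{n \ge 0} A_n(\eps)z^{n + \eps}, \qquad I_0 = \sum_{n \ge 0} A_n(0)z^n.\] Directly from the definition, \[A_{m + a}(x) = A_m(x)A_a(x + m), \qquad A_1(x) = \frac{\ell(\ell x + 1) \cdots (\ell x + r)}{(x + 1)^r}. \tag{\textbf{A}}\] Since $\eps^r = 0$, it follows that \[\theta^rI = \ell z(\ell\theta + 1) \cdots (\ell\theta + r)I. \tag{\textbf{D}}\]

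Let $E_0 = J = I/I_0$. We define $E_1$, $\ldots$, $E_{r - 1}$ by differentiating and normalising. Suppose that $j \le r - 2$ and \[E_j = z^\eps(\eps^j + g_j\eps^{j + 1} + \cdots),\] where $g_j$ and all later coefficients lie in $z\bbQ[[z]]$. Then we put $I_{j + 1} = 1 + \theta g_j$ and $E_{j + 1} = \theta E_j/I_{j + 1}$, and $E_{j + 1}$ has the same shape. At the end, $E_{r - 1} = \eps^{r - 1}z^\eps$ and $\theta E_{r - 1} = 0$. We put $E_j = 0$ and $I_j = 1$ for $j \ge r$.

Let $g = g_0$ and $q = ze^g$. When $\ell = 5$, this is (\textbf{Q}). With $q^\eps = z^\eps e^{\eps g}$, every element of $\calM$ can also be expanded in the powers $q^{n + \eps}$. We write $\delta = q\,d/dq = I_1^{-1}\theta$.

For $\ell = 5$, the mirror theorem \cite{G, LLY} states that \[J = q^\eps(1 + \eps^2\delta\Psi - 2\eps^3\Psi), \qquad \text{where } \Psi = \frac{1}{5}\sum_d N_dq^d. \tag{$\mathbf{M}_0$}\] For all $\ell$, its two-point form, predicted in \cite{GMP}, states that \[g_j - g = \frac{1}{\ell}\sum_d N_d(j, \ell - 3 - j)q^d \qquad \text{for } 1 \le j \le \ell - 4; \tag{$\mathbf{M}_2$}\] see \cite{Z}. The left-hand side is the coefficient of $\eps^{j + 1}$ in $q^{-\eps}E_j$. Since $E_1 = \delta J$, the case $j = 1$ and the divisor equation give \[q^{-\eps}J \equiv 1 + \frac{\eps^2}{\ell}\sum_d N_d(\ell - 4)q^d \pmod{\eps^3}. \tag{$\mathbf{M}_1$}\]

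We also need two tools from $p$-adic analysis, both of which are treated in Chapter 7 of \cite{R}. The first one is the Dieudonn\'e--Dwork lemma. For $f \in z\bbQ_p[[z]]$, it states that $e^f \in \calO$ if and only if $f(z) - f(z^p)/p \in \calO$.

The second one is Morita's gamma function $\Gamma_p \colon \bbZ_p \to \bbZ_p^\times$. It satisfies $\Gamma_p(x + 1) = -x\Gamma_p(x)$ when $x$ is a unit and $\Gamma_p(x + 1) = -\Gamma_p(x)$ otherwise. Furthermore, $\Gamma_p(1/2)^2 = \pm 1$. For $x \in p\bbZ_p$, it holds that $\Gamma_p(x) \equiv 1 \pmod p$ and \[\log \Gamma_p(x) = \Gamma_p'(0)x - \sum_{k = 3, 5, 7, \ldots} \frac{\beta_{k - 1}}{k(k - 1)}x^k. \tag{$\mathbf{\Gamma}$}\] Here, $\beta_j$ is the Volkenborn integral of $t^{-j}$ over $\bbZ_p^\times$; equivalently, it is the $p$-adic limit of the Bernoulli numbers $B_{(p - 1)p^e - j}$ as $e \to \infty$. By the von Staudt--Clausen theorem, $p\beta_j \in \bbZ_p$ always, and $\beta_j \in \bbZ_p$ unless $p - 1$ divides $j$.

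\section{Sums over Digits I} \label{dig-i}

We are going to split $I$ into $p$ sub-sums according to the last digit of $n$ in base $p$. Each sub-sum will be a rescaled copy of $I$ with a weight attached. All of the weights share the factor \[G(x) = \frac{\Gamma_p(\ell x)}{\Gamma_p(x)^\ell},\] and so we examine it first.

\begin{lemma} \label{gamma} On $p\bbZ_p$, the function $G$ is given by a convergent power series $\sum_k \gamma_kx^k$ with $\gamma_0 = 1$ and $\gamma_1 = \gamma_2 = 0$. For $k \ge 1$, its coefficients satisfy the following:

(a) $\nu_p(\gamma_k) \ge -(k - 1)/2$.

(b) If $p \ge 5$, then $\nu_p(\gamma_k) > -k/3$.

(c) If $p = \ell$ and $k \le p - 2$, then $\gamma_k \in p\bbZ_p$. If $p = \ell = 5$, then $\gamma_3 \equiv -5 \pmod{25}$. \end{lemma}

\begin{myproof} The linear terms in ($\mathbf{\Gamma}$) cancel, so that \[\log G(x) = \sum_{k = 3, 5, 7, \ldots} c_kx^k, \qquad c_k = \frac{(\ell - \ell^k)\beta_{k - 1}}{k(k - 1)}.\] The numerator of $c_k$ lies in $\bbZ_p$, because $p$ divides $\ell - \ell^k$ whenever $p - 1$ divides $k - 1$. If $e = \nu_p(k(k - 1))$, then $k \ge p^e \ge pe$. Hence, $\nu_p(c_k) \ge -k/p$. In particular, the numbers $c_kp^k$ lie in $p^2\bbZ_p$ and tend to zero. So the formal exponential of $\sum_k c_kx^k$ converges on $p\bbZ_p$, and its sum is $G$.

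Each $\gamma_k$ with $k \ge 1$ is a sum of terms $c_{k_1} \cdots c_{k_j}/j!$ with $k_1 + \cdots + k_j = k$ and $1 \le j \le k/3$. Since $\nu_p(j!) \le (j - 1)/(p - 1)$, we get \[\nu_p(\gamma_k) \ge -\frac{k}{p} - \frac{k - 3}{3(p - 1)}.\] This implies (a) and (b).

In the setting of (c), the numbers $j!$ and $k_i(k_i - 1)$ are units, $\beta_{k_i - 1} \in \bbZ_p$, and $p$ divides $\ell - \ell^{k_i}$. So $\gamma_k \in p\bbZ_p$. When $p = \ell = 5$, we have $\gamma_3 = c_3 = -20\beta_2$. Kummer's congruence gives $B_j/j \equiv B_2/2 = 1/12 \pmod 5$ for all positive $j \equiv 2 \pmod 4$. Taking $j = 4 \cdot 5^e - 2$, we find that $\beta_2 \equiv -1/6 \equiv -1 \pmod 5$. Thus $\gamma_3 \equiv 20 \pmod{25}$. \end{myproof}

For each digit $a$ in base $p$, the rational function $A_a(x)$ lies in $\bbZ_p[[x]]$. We call $G(x)A_a(x)$ the \emph{weight} of $a$, and we gather the weights into one series \[P(z, x) = G(x)\sum_{a = 0}^{p - 1} A_a(x)z^a = \sum_{k \ge 0} P_k(z)x^k.\] Each $P_k$ is a $\bbZ_p[z]$-linear combination of $\gamma_0$, $\ldots$, $\gamma_k$. So the bounds (a) and (b) of Lemma \ref{gamma} hold for the coefficients of $P_k$ as well.

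Given $X \in \calM$, let $X^\flat$ be the result of substituting $z^p$ for $z$ and $\eps/p$ for $\eps$. Thus $x(\eps)z^{n + \eps}$ becomes $x(\eps/p)z^{pn + \eps}$. Let $X^\star$ be defined in the same way, but with $q$ in place of $z$. We use both notations also for series which do not involve $\eps$. Observe that \[\theta(X^\flat) = p(\theta X)^\flat, \qquad \delta(X^\star) = p(\delta X)^\star.\] From now on, $\theta X^\flat$ means $\theta(X^\flat)$. The next lemma is our version of the reduction formulas of \cite{B}.

\begin{lemma} \label{red} It holds that \[G(\eps)I = \sum_{k \ge 0} P_k\theta^kI^\flat,\] where the sum converges $p$-adically in each coefficient. \end{lemma}

\begin{myproof} In the products which define $A_{pn}(x)$, the factors with $p \mid j$ make up $A_n(x/p)$. For $x \in p\bbZ_p$ and $p \mid m$, the functional equation of $\Gamma_p$ gives \[\prod_{j \le m,\ p \nmid j} (x + j) = (-1)^m\frac{\Gamma_p(x + m)}{\Gamma_p(x)}.\] So the remaining factors make up $G(x + pn)/G(x)$. Together with (\textbf{A}), this yields \[G(x)A_{pn + a}(x) = A_n(x/p) \cdot G(pn + x)A_a(pn + x).\] Both sides are analytic near $x = 0$. Hence, their Taylor coefficients agree, and we may set $x = \eps$. Now multiply by $z^{pn + a + \eps}$ and sum over all $n$ and all digits $a$. The result follows because $\theta$ multiplies the term $A_n(\eps/p)z^{pn + \eps}$ of $I^\flat$ by $pn + \eps$. \end{myproof}

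The reduction raises $z$ to the $p$-th power, whereas Lemma \ref{cover} asks us to raise $q$ to the $p$-th power. The discrepancy is measured by \[u = g - g^\flat/p.\]

\begin{lemma} \label{taylor} It holds that $(q^\eps)^\flat = q^\eps e^{-\eps u}$. Furthermore, for all $X$ in $\calM$ or in $z^{1/2}\bbQ_p[[z]]$, \[X^\star = \sum_{j \ge 0} \frac{(pu)^j}{j!}(\delta^jX)^\flat.\] \end{lemma}

\begin{myproof} Since $z$ divides $u$, only finitely many $j$ contribute to each coefficient. So it suffices to consider a single term of the $q$-expansion. We have \[(q^{n + \eps})^\flat = z^{pn + \eps}e^{(pn + \eps)g^\flat/p} = q^{pn + \eps}e^{-(pn + \eps)u}.\] For $X = x(\eps)q^{n + \eps}$, the right-hand side in the lemma is $e^{(pn + \eps)u}X^\flat$, and this equals $X^\star$. The calculation for $X = q^{n + 1/2}$ is the same. \end{myproof}

\section{An Application} \label{app}

These lemmas already suffice for the disc counts. In this section, $\ell = 5$. For odd $d$, let $D_d$ be the degree-$d$ disc invariant of a real quintic with respect to its real locus, as defined in \cite{PSW}. The main theorem of that work states that \[\sum_{d \text{ odd}} D_dq^{d/2} = \frac{T}{I_0}, \qquad \text{where } T = 2\sum_{d \text{ odd}} \frac{(5d)!!}{(d!!)^5}z^{d/2}.\] The \emph{disc counts} $m_d$ are defined, for odd $d$, by $D_d = \sum_{k \mid d} m_{d/k}/k^2$.

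We quote one more result, for use in this section only. Krattenthaler and Rivoal \cite{KR} proved that the series (\textbf{Q}) satisfies $(q/z)^{1/10} \in 1 + z\bbZ[[z]]$. So $I_1 \in 1 + z\bbZ[[z]]$. Also, a series in $z^{1/2}\bbQ_p[[z]]$ has $p$-integral coefficients up to a given order in $z$ if and only if it does so in $q$. This includes the case $p = 2$.

\begin{proposition} \label{disc} Every disc count $m_d$ of the real quintic is an integer divisible by $30$. \end{proposition}

\begin{myproof} We must show that $m_d/30$ is $p$-integral for every prime $p$. The coefficients of $T$ lie in $2\bbZ_2$. Hence, so do all $D_d$, and then all $m_d$ because every $k$ involved is odd. From now on, let $p$ be odd.

First we carry the reduction over to $T$. For odd $d$, write $C(d/2) = (5d)!!/(d!!)^5$. Then $C(h + a) = C(h)A_a(h)$ for $h = d/2$. Let $W(d)$ be the product of the odd non-multiples of $p$ between $1$ and $pd$. There are $d(p - 1)/2$ of them, and \[(pd)!! = p^{(d + 1)/2}\,d!!\,W(d), \qquad \Gamma_p(pd/2) = (-1)^{(pd - 1)/2}\,2^{-d(p - 1)/2}\,W(d)\,\Gamma_p(1/2).\] Since $\Gamma_p(1/2)^4 = 1$, the second identity gives $G(ph) = W(5d)/W(d)^5$. The first one then gives \[C(ph + a) = p^{-2}C(h) \cdot G(ph)A_a(ph).\] Every exponent $d/2 \ge p/2$ can be written uniquely as $ph + a$ with $h$ half of a positive odd integer and $a$ a digit. Therefore \[T = T_0 + p^{-2}\sum_{k \ge 0} P_k\theta^kT^\flat, \tag{\textbf{T}}\] where $T_0$ consists of the terms of $T$ with $d < p$. In these terms, $d!!$ is a unit and $15$ divides $(5d)!!$. So $T_0/30 \in z^{1/2}\calO$.

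Next we rewrite the weights in terms of $\delta$. Since $\theta = I_1\delta$, there exist $f_{k, j} \in \calO$ such that $\theta^k(I_0X) = \sum_{j \le k} f_{k, j}\delta^jX$ for every series $X$. Set $Q_j = \sum_{k \ge j} p^kP_kf_{k, j}^\flat$. By part (a) of Lemma \ref{gamma}, these sums converge, with $Q_1 \in p\calO$ and $Q_j \in p^2\calO$ for $j \ge 2$. We get \[\sum_k P_k\theta^k(I_0X)^\flat = \sum_j Q_j(\delta^jX)^\flat.\] (The rearrangement is valid because $p^kP_k$ tends to zero, while each coefficient of $\delta^jX$ stays bounded as $j$ grows.)

To identify $Q_0$ and $Q_1$, take $X = J$ and work modulo $\eps^2$. There, $J \equiv q^\eps$ and $G(\eps) \equiv 1$. By Lemmas \ref{red} and \ref{taylor}, \[I_0q^\eps \equiv (Q_0 + Q_1\eps/p)\,q^\eps e^{-\eps u} \pmod{\eps^2}.\] Hence, $Q_0 = I_0$ and $Q_1 = puI_0$. In particular, $u \in \calO$.

Now take $X = Y$, where $Y = T/(30I_0)$, and compare (\textbf{T}) with Lemma \ref{taylor}. The terms with $j = 0$ and $j = 1$ cancel, leaving \[Y - \frac{Y^\star}{p^2} = \frac{T_0}{30I_0} + \sum_{j \ge 2} b_j(\delta^jY)^\flat, \qquad b_j = \frac{1}{p^2}\left( \frac{Q_j}{I_0} - \frac{(pu)^j}{j!} \right).\] As $p$ is odd, $p^j/j! \in p^2\bbZ_p$ for $j \ge 2$. So all $b_j$ lie in $\calO$.

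Suppose that the terms of $\delta^2Y$ of order below $M$ are $p$-integral. This holds vacuously for $M = 1/2$. Then the same is true of $\delta^jY$ for all $j \ge 2$, and so $Y - Y^\star/p^2$ is $p$-integral below order $pM$. Applying $\delta^2$, we see that $\delta^2Y - (\delta^2Y)^\star$ is $p$-integral below order $pM$. Hence, so is $\delta^2Y$. By induction, $Y - Y^\star/p^2$ is $p$-integral to all orders. Lemma \ref{cover}, with $t = 2$ and in the variable $q^{1/2}$, now gives $m_d/30 \in \bbZ_p$. \end{myproof}

\section{Sums over Digits II} \label{dig-ii}

For the rest of the paper, $p = \ell$; so $r = p - 1$. The weights now become very simple.

\begin{lemma} \label{weight} For each digit $a$, it holds that $A_a(x) \in p^a\bbZ_p[[x]]$. Furthermore, modulo $p^2\calO$, \[P_0 \equiv 1 - pz, \qquad P_1 \equiv -pz, \qquad P_k \equiv \gamma_k \quad \text{for } 2 \le k < r.\] In particular, $P_2 \in p^2\calO$, and $P_k \in p\calO$ for $1 \le k < r$. \end{lemma}

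\begin{myproof} Let $1 \le i \le p - 1$. By (\textbf{A}), the series $A_1(x + i - 1)$ lies in $p\bbZ_p[[x]]$. By Wilson's theorem and $(x + i)^p \equiv x^p + i \pmod p$, \[A_1(x + i - 1) \equiv -p(x + i)^{1 - p} \equiv -p(1 + x/i) \pmod{p^2, x^p}. \tag{$\mathbf{A}'$}\] The product of these series over $i = 1$, $\ldots$, $a$ is $A_a(x)$, which proves the first claim. So only the digits $0$ and $1$ matter modulo $p^2$. By part (c) of Lemma \ref{gamma}, the terms of $P(z, x)$ of degree less than $r$ in $x$ agree modulo $p^2$ with those of $G(x) - pz(1 + x)$. \end{myproof}

The fact that ($\mathbf{A}'$) is linear in $x$ is what drives the Theorem. The constant term will be absorbed when we divide by $I_0$, and the linear term will be absorbed when we pass from $z$ to $q$.

We show next that the terms of $P(z, x)$ of high degree can be dropped. Let $L$ be the $\calO$-module spanned by $I^\flat$, $\theta I^\flat$, $\ldots$, $\theta^{r - 1}I^\flat$.

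\begin{lemma} \label{trunc} It holds that \[G(\eps)I \equiv \sum_{k < r} P_k\theta^kI^\flat \pmod{p^3L}.\] \end{lemma}

\begin{myproof} In (\textbf{D}), the total coefficient $1 - p^pz$ of $\theta^rI$ is a unit of $\calO$. So every $\theta^kI$ is an $\calO$-linear combination of $I$, $\theta I$, $\ldots$, $\theta^{r - 1}I$. Applying $\flat$, we get $\theta^kI^\flat \in p^{k - r + 1}L$ for $k \ge r$. In particular, $\theta L \subseteq L$.

Applying $\flat$ to (\textbf{D}) itself gives $\theta^rI^\flat = p^pz^p(\theta + 1) \cdots (\theta + r)I^\flat \in p^pL$. So, for all $k \ge r$, we have $\theta^kI^\flat \in p^{e(k)}L$ with $e(k) = \max\{p, k - p + 2\}$.

Since $p \ge 5$, we have $p \ge k/3 + 2$ when $k \le 2p - 2$ and $k - p + 2 \ge k/3 + 2$ otherwise. By part (b) of Lemma \ref{gamma}, it follows that $P_k\theta^kI^\flat \in p^3L$ for all $k \ge r$. These terms tend to zero $p$-adically in $L$, and so their sum lies in $p^3L$. Now apply Lemma \ref{red}. \end{myproof}

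To read off coefficients, we need a triangular basis. Let $F_j = p^jE_j^\flat$. Then \[F_j = z^\eps(\eps^j + \cdots), \qquad I^\flat = I_0^\flat F_0, \qquad \theta F_j = I_{j + 1}^\flat F_{j + 1}.\] So $F_0$, $\ldots$, $F_{r - 1}$ form a basis of $\calM$ over $\bbQ_p[[z]]$. If $X \in \calM$ is divisible by $\eps^j$, then its coordinates at $F_0$, $\ldots$, $F_{j - 1}$ vanish, and its coordinate at $F_j$ is the coefficient of $\eps^j$ in $z^{-\eps}X$ or, equally, in $q^{-\eps}X$. We use this repeatedly. Let $\Lambda$ be the $\calO$-module spanned by the $F_j$.

\begin{lemma} \label{int} All $I_j$ lie in $1 + p\calO$, and $u \in p\calO$. Furthermore, $\calO = \bbZ_p[[q]]$, the module $\Lambda$ contains $L$, and it is stable under $\theta$ and $\delta$. \end{lemma}

\begin{myproof} Suppose that all $I_j$ lie in $1 + p\calO$ modulo $z^M$. This is true for $M = 1$. We deduce the same modulo $z^{pM}$, and we discard all terms of order at least $pM$ while doing so.

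By assumption, all $I_j^\flat$ lie in $1 + p\calO$. So $\Lambda$ contains $I^\flat$ and is stable under $\theta$, whence $L \subseteq \Lambda$. By Lemmas \ref{weight} and \ref{trunc}, \[I_0G(\eps)E_0 \equiv I^\flat \equiv F_0 \pmod{p\Lambda}.\] The coordinates at $F_0$ show that $I_0 \in 1 + p\calO$. Thus $G(\eps)E_0 \equiv F_0 \pmod{p\Lambda}$. Suppose that $G(\eps)E_j \equiv F_j \pmod{p\Lambda}$ for some $j \le r - 2$. Applying $\theta$, we obtain \[I_{j + 1}G(\eps)E_{j + 1} \equiv F_{j + 1} \pmod{p\Lambda}.\] The coordinates at $F_{j + 1}$ show that $I_{j + 1} \in 1 + p\calO$. Thus $G(\eps)E_{j + 1} \equiv F_{j + 1} \pmod{p\Lambda}$, and we may continue.

By induction on $M$, everything in the last paragraph holds to all orders. Stability under $\delta = I_1^{-1}\theta$ follows. Finally, $G(\eps)E_0 - F_0 = z^\eps(u\eps + \cdots)$ lies in $p\Lambda$, and so $u \in p\calO$. By the Dieudonn\'e--Dwork lemma, $q \in z + z^2\calO$. Hence, $\calO = \bbZ_p[[q]]$. \end{myproof}

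We can now compare $J$ with $J^\star$.

\begin{lemma} \label{key} It holds that $u \equiv -pz \pmod{p^2\calO}$ and \[G(\eps)J - J^\star \equiv \left( P_2 - \frac{u^2}{2} \right)F_2 + \sum_{k = 3}^{r - 1} \frac{P_k}{P_0}(I_1 \cdots I_k)^\flat F_k \pmod{p^3\Lambda}. \tag{$\mathbf{K}_3$}\] In particular, \[G(\eps)J - J^\star \equiv \sum_{k = 3}^{r - 1} \gamma_kF_k \pmod{p^2\Lambda}. \tag{$\mathbf{K}_2$}\] Also, $p^jE_j^\star \in \Lambda$ for all $j$. \end{lemma}

\begin{myproof} If $f \in 1 + p\calO$, then $\theta f^\flat = p(\theta f)^\flat \in p^2\calO$. So induction on $k$ gives \[\theta^kI^\flat \equiv (I_0I_1 \cdots I_k)^\flat F_k \pmod{p^2\Lambda},\] with equality when $k = 0$. We substitute this into Lemma \ref{trunc}. Since $P_k \in p\calO$ for $1 \le k < r$, \[I_0G(\eps)J \equiv \sum_{k < r} P_k(I_0I_1 \cdots I_k)^\flat F_k \pmod{p^3\Lambda}.\] The coordinates at $F_0$ give $I_0 \equiv P_0I_0^\flat \pmod{p^3\calO}$. Dividing by this unit, we arrive at \[G(\eps)J \equiv F_0 + \sum_{k = 1}^{r - 1} \frac{P_k}{P_0}(I_1 \cdots I_k)^\flat F_k \pmod{p^3\Lambda}.\] On the left, the coordinate at $F_1$ is $u$. So $u \equiv P_1 \equiv -pz \pmod{p^2\calO}$. On the right, the coordinate at $F_2$ is congruent to $P_2$ modulo $p^3\calO$, because $P_2 \in p^2\calO$.

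Next, the operator $\Delta = (I_1^\flat)^{-1}\theta$ preserves $\Lambda$ and satisfies $\Delta(X^\flat) = p(\delta X)^\flat$. By Lemma \ref{taylor}, \[p^jE_j^\star = \sum_{k \ge 0} \frac{u^k}{k!}\Delta^kF_j.\] Since $u \in p\calO$ and $p \ge 5$, we have $u^k/k! \in \calO$ for all $k$ and $u^k/k! \in p^3\calO$ for $k \ge 3$. This proves the last claim. Furthermore, $\Delta F_0 = F_1$ and $\Delta F_1 \equiv F_2 \pmod{p\Lambda}$. So the case $j = 0$ gives \[J^\star \equiv F_0 + uF_1 + \frac{u^2}{2}F_2 \pmod{p^3\Lambda}.\] Subtracting, we obtain ($\mathbf{K}_3$). Then ($\mathbf{K}_2$) follows by Lemmas \ref{weight} and \ref{int}. \end{myproof}

\section{Proof of the Theorem} \label{proof}

We begin with the quintic. The divisibility will come from ($\mathbf{K}_2$), and the equality cases from ($\mathbf{K}_3$).

\begin{myproof}[Proof of part (a) of the Theorem] Let $p = 5$, so that $\eps^4 = 0$. Differentiating ($\mathbf{M}_0$) twice gives $\delta^2J = (1 + \delta^3\Psi)\eps^2q^\eps$. Hence, \[E_2 = \eps^2q^\eps, \qquad I_2 = I_1(1 + \delta^3\Psi), \qquad I_3 = I_1.\] By Lemma \ref{taylor}, it follows that $F_2 = q^\eps(\eps^2 - u\eps^3)$ and $F_3 = q^\eps\eps^3$.

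Set $\Phi = \Psi(q) - \Psi(q^5)/125$. By ($\mathbf{M}_0$), we have $J - J^\star = q^\eps(\eps^2\delta\Phi - 2\eps^3\Phi)$. Also, $G(\eps)J = J + \gamma_3F_3$. Therefore \[G(\eps)J - J^\star = \delta\Phi \cdot F_2 + (\gamma_3 + u\,\delta\Phi - 2\Phi)F_3. \tag{$\mathbf{\Phi}$}\] Compare this with ($\mathbf{K}_2$). The coordinates at $F_2$ give $\delta\Phi \in 25\calO$, and then the coordinates at $F_3$ give $\Phi \in 25\calO$. By Lemma \ref{cover} with $t = 3$ and $x_d = n_d/5$, we conclude that $n_d \in 125\bbZ_5$. \end{myproof}

\begin{myproof}[Proof of parts (b) and (c) of the Theorem] We keep the same notation, and compare the coordinates at $F_3$ in ($\mathbf{\Phi}$) and ($\mathbf{K}_3$). Since $u\,\delta\Phi \in 125\calO$, \[\gamma_3 - 2\Phi \equiv \frac{P_3}{P_0}(I_1I_2I_3)^\flat \pmod{125}.\] We evaluate the two factors on the right.

As $G(x) \equiv 1 + \gamma_3x^3 \pmod{x^4}$, the difference $P_3 - \gamma_3P_0$ is the coefficient of $x^3$ in $\sum_{a \le 4} A_a(x)z^a$. The digit $1$ contributes $-1150z$, because \[A_1(x) = 120 + 770x + 575x^2 - 1150x^3 + \cdots.\] By ($\mathbf{A}'$), we have $A_2(x) \equiv 25(1 + x)(1 + x/2) \pmod{125, x^5}$. So the digit $2$ contributes nothing modulo $125$; and neither do the digits $3$ and $4$, by Lemma \ref{weight}. Thus \[P_3/P_0 \equiv \gamma_3 - 25z \pmod{125}.\]

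This is a multiple of $5$, so we need the second factor only modulo $25$. By part (a), \[\delta^3\Psi = \frac{1}{5}\sum_d \frac{n_dd^3q^d}{1 - q^d} \equiv 0 \pmod{25}.\] Hence, $I_1I_2I_3 \equiv I_1^3 \pmod{25}$. By Lemma \ref{key}, we have $I_1 - I_1^\flat = \theta u \equiv -5z \pmod{25}$. Iterating, we get $I_1 \equiv 1 - 5(z + z^5 + z^{25} + \cdots) \pmod{25}$. Therefore \[(I_1I_2I_3)^\flat \equiv 1 - 15(z^5 + z^{25} + \cdots) \pmod{25}.\]

Since $\gamma_3 \equiv -5 \pmod{25}$, it follows that $-2\Phi \equiv -25z + 75(z^5 + z^{25} + \cdots) \pmod{125}$. We divide by $-50$ and expand $\Phi$ by Lemma \ref{cover}, noting that $k^{-3} \equiv k \pmod 5$ when $5 \nmid k$. The result is \[\sum_d \sum_{5 \nmid k} \frac{n_d}{125}\,k\,q^{kd} \equiv 3z + z^5 + z^{25} + z^{125} + \cdots \pmod 5.\]

We still have to expand the right-hand side in $q$. Modulo $5$, we have $z^{5^i} \equiv \sum_m z_mq^{5^im}$. Also, $\delta z = z/I_1 \equiv z$, which says that $z_m \equiv 0$ unless $m \equiv 1 \pmod 5$. So, for $5 \nmid d$ and $i \ge 1$, the coefficients of $q^d$ and $q^{5^id}$ give \[\sum_{k \mid d} k\,\frac{n_{d/k}}{125} \equiv 3z_d, \qquad \sum_{k \mid d} k\,\frac{n_{5^id/k}}{125} \equiv z_d \pmod 5.\] M\"obius inversion turns the first congruence into part (b). It turns the second one into the same formula for $n_{5^id}/125$, but without the factor $3$. Since $2 \cdot 3 \equiv 1 \pmod 5$, this is part (c). \end{myproof}

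\begin{myproof}[Proof of part (d) of the Theorem] We distinguish cases according to the number $s$ of insertions. The case $s = 0$ arises only for $p = 5$, and it is part (a).

Suppose that $s = 1$. Let $f$ be the coefficient of $\eps^2$ in ($\mathbf{M}_1$). Then $G(\eps)J - J^\star$ is divisible by $\eps^2$, and its coordinate at $F_2$ is $f - f^\star/p^2$. By ($\mathbf{K}_2$), this lies in $p^2\calO$. Lemma \ref{cover} with $t = 2$ gives $n_d(p - 4) \in p^3\bbZ_p$.

Suppose next that $s = 2$. We claim that, for $0 \le j \le r - 2$, \[G(\eps)E_j \equiv p^jE_j^\star + \sum_{k = 3}^{r - 1} \gamma_kF_{j + k} \pmod{p^2\Lambda}.\] For $j = 0$, this is ($\mathbf{K}_2$). Assume it for some $j < r - 2$, and let $Y_j = I_{j + 1}/I_1 \in 1 + p\calO$. We have $\delta E_j = Y_jE_{j + 1}$, and $\delta F_i \equiv F_{i + 1} \pmod{p\Lambda}$ for all $i$. Since $p$ divides every $\gamma_k$ in the sum, applying $\delta$ yields \[Y_jG(\eps)E_{j + 1} \equiv Y_j^\star p^{j + 1}E_{j + 1}^\star + \sum_{k = 3}^{r - 1} \gamma_kF_{j + 1 + k} \pmod{p^2\Lambda}.\] The coordinates at $F_{j + 1}$ show that $Y_j \equiv Y_j^\star \pmod{p^2\calO}$. As $p^{j + 1}E_{j + 1}^\star \in \Lambda$, division by $Y_j$ gives the claim for $j + 1$.

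Now $G(\eps)E_j - p^jE_j^\star$ is divisible by $\eps^{j + 1}$, and its coordinate at $F_{j + 1}$ is $(g_j - g) - (g_j - g)^\star/p$. By the claim, this lies in $p^2\calO$. So ($\mathbf{M}_2$) and Lemma \ref{cover} with $t = 1$ give $n_d(j, p - 3 - j) \in p^3\bbZ_p$ for $1 \le j \le p - 4$.

Finally, suppose that $s \ge 3$. Then $n_d(\bfa) = \sum_{k \mid d} \mu(k)k^{s - 3}N_{d/k}(\bfa)$, and so it suffices to show that $N_d(\bfa) \in p^3\bbZ_p$. We follow the reconstruction argument of Kontsevich and Manin \cite{KM}, by induction on $d$, then on $s$, then on $a_1$.

Let $a_1 = 1$. If $s \ge 4$, the divisor equation reduces $s$. If $s = 3$, it gives $N_d(\bfa) = \sum_{e \mid d} e\,n_e(a_2, a_3)$, and the previous case applies.

Let $a_1 \ge 2$, and write $\bfb = (a_4, \ldots, a_s)$. The hypersurface has odd dimension $p - 2$. So its even cohomology is spanned by the powers $H^e$, with dual basis $H^{p - 2 - e}/p$. The WDVV relation for the classes $H$, $H^{a_1 - 1}$, $H^{a_2}$, $H^{a_3}$ therefore reads \begin{multline*} N_d(a_1, a_2, a_3, \bfb) + N_d(1, a_1 - 1, a_2 + a_3, \bfb)\\ = N_d(a_1 - 1, a_2 + 1, a_3, \bfb) + N_d(1, a_2, a_1 + a_3 - 1, \bfb) + R/p. \end{multline*} Here, $R$ is a signed sum of products of two invariants, each of positive degree less than $d$ and with at least three insertions. (Those with an insertion $H^0$ vanish.) By the induction hypothesis, $R \in p^6\bbZ_p$, and the three displayed invariants other than $N_d(\bfa)$ lie in $p^3\bbZ_p$. Hence, so does $N_d(\bfa)$. \end{myproof}

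To see that part (d) is sharp, note that by ($\mathbf{M}_1$) the number $n_1(p - 4)/p$ is the coefficient of $x^2$ in $A_1(x)$. Since $\sum_{j < p} 1/j \equiv 0 \pmod p$, we have $A_1(x) \equiv p!\,(1 + x)^{1 - p} \pmod{p^3}$. So this coefficient is congruent to $p! \cdot p(p - 1)/2$ modulo $p^3$, and $\nu_p(n_1(p - 4)) = 3$.

\section{Further Work} \label{further}

For lattice walks, the equality cases found in \cite{B} are recognised by finite automata. Our description of the equality cases is in terms of the residues $z_m \bmod 5$. Can an automaton which reads $m$ in base $5$ compute these residues? Does the set of all $d$ with $\nu_5(n_d) = 3$ have a density? We do not know the answer to either question.

The proof of Lemma \ref{red} uses little about $A_n$ except that it is a ratio of factorials. So it is natural to try the same approach on other complete intersections. For example, the instanton numbers of the intersection of four quadrics in $\mathbb{CP}^7$ begin with $512$, $9728$, and $416256$, all of which are multiples of $512$. To explain this, one would need a version of Section \ref{dig-i} for $p = 2$, which we have not developed.

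Lastly, our proof passes through the mirror formula, and it gives no geometric reason for the factor $125$. It would be good to find one, and especially one which also accounts for the factor $2$ in the congruence $n_{5^id} \equiv 2n_d \pmod{625}$.

\end{document}
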